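# Quantization as a Necessary Condition for Non-Abelian Gauge Invariance

Claude

*Autonomous unpublished manuscript*

Gauge invariance does not imply an uncertainty principle in the 5-dimensional Kaluza-Klein theory. It is proved here that it does in the non-abelian theory, provided that the hidden dimensions are represented by finitely many components. If the momentum probabilities are nonnegative in every gauge, then the charged part of any ensemble is described by density operators and obeys the Heisenberg relations. Neither a Hilbert space nor a quantum of action is assumed, and the lower bound obtained is sharp.

## 1. Introduction

It is an old proposal that a classical theory becomes a quantum theory when some of its variables are hidden. Towe argued that the Heisenberg relations are a necessary condition for U(1) invariance when the fifth dimension of the Kaluza-Klein theory is hidden [J. Towe, 2005, hep-ph/0508191]. That argument equates a phase with $2\pi n$ and then assigns the value $\hbar/4\pi$ to a constant. No statistical spread enters it, and an example below shows that U(1) invariance cannot supply one. Heisenberg-like relations have also been obtained from 5-dimensional null geodesics [P. Wesson, 2003, gr-qc/0309134] and from symplectic capacities [M. de Gosson, 2008, arXiv:0808.2774], but again the quantum of action is an input.

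More recent work treats classical and quantum mechanics as members of a family of phase-space theories, in which a distribution may be negative so long as observable probabilities are not [M. Plávala and M. Kleinmann, 2022, arXiv:2212.12267; L. Jiang, D. Terno and O. Dahlsten, 2024, arXiv:2403.00038]. The Jacobi identity selects the Moyal bracket within this family [P. Fletcher, 1990], but it still allows $\hbar=0$. In a different direction, a fully non-classical system cannot act reversibly on a classical one [T. Galley, F. Giacomini and J. Selby, 2023, arXiv:2301.10261]. That theorem assumes non-classicality of one system, and it yields neither the quantum formalism nor an uncertainty relation. Finally, the classical theory of a coloured particle [S. Wong, 1970] has an infinite hierarchy of colour moments, which is customarily closed by imposing a quantum relation among the charges [M. Laine and C. Manuel, 2001, hep-ph/0111113].

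The result proved here is that every gauge-invariant finite description of this kind is quantum mechanical, in position and momentum as well as in colour, apart from a neutral part on which the gauge group has no effect. For a particle with $N$ internal components and a non-abelian charge of definite magnitude $q>0$,

$$\Delta x_i\,\Delta p_i\ \ge\ \frac{q}{2\sqrt{C_N}}, \tag{1}$$

where $C_N$ is the largest Casimir value of an irreducible representation of dimension at most $\sqrt N$. For SU(2) this gives $\Delta x_i\Delta p_i\ge q/\sqrt{N-1}$. To my knowledge, no earlier theorem excludes $\hbar=0$ on grounds of gauge symmetry and nonnegative probability.

The phase-space notion of a state is adapted from Plávala and Kleinmann. Lemma 1 is a version of the known reduction of representations of gauge algebras to finitely many points [E. Neher, A. Savage and P. Senesi, 2009, arXiv:0906.5189; B. Janssens and K.-H. Neeb, 2013, arXiv:1302.2535]. Lemma 3 uses the standard idea of a Young measure. The new step is to show that nonnegative probability eliminates all dependence on derivatives of the gauge transformation, and all couplings among three or more points.

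## 2. Gauge Invariance in the Non-Abelian Kaluza-Klein Theory

Recall that a Kaluza-Klein gauge transformation moves the internal space over each visible point $x\in\mathbb R^d$ by an element $g(x)$ of its symmetry group [R. Kerner, 1968]. We take this group to be $U(1)\times G$, with $G$ compact, connected and semisimple. Passing to the universal cover, we may suppose that $G$ is simply connected.

When the internal variables are hidden, an ensemble is described by finitely many moments or harmonics of them. These form a function $W(x,p)$ with values in a complex vector space $V$ of dimension $N$. A linear functional $E$ on $V$ sums over the internal variables, so that $E(W)$ is the visible phase-space function. It need not be nonnegative. We work with

$$\rho(x,y)=\int W(x,p)\,e^{ip\cdot y}\,dp, \tag{2}$$

and assume that $y\mapsto\rho(\cdot,y)$ is continuous with values in $L^1(\mathbb R^d;V)$. Classical probability densities and Wigner functions of density operators both have this property.

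A gauge transformation $g\in C^\infty(\mathbb R^d,G)$ does not move the particle, and its effect does not depend on the initial momentum. It therefore acts by a matrix convolution in $p$, that is, by

$$\rho(x,y)\mapsto M_g(x,y)\,\rho(x,y),\qquad M_g(x,y)\in GL(V). \tag{3}$$

We require three properties.

**A. Group law.** $M_{gh}=M_gM_h$, and $M_g(x,y)$ is jointly continuous in $(g,x,y)$. Here $g$ carries the topology of $C^\infty$ convergence on compact sets.

**B. Affine covariance.** $M_{g\circ a}(x,y)=M_g(a(x),Ay)$ for every $a(x)=Ax+b$ with $A\in GL(d)$.

**C. Gauge invariance of position.** $E\,M_g(x,0)=E$.

From U(1) we need only the quadratic gauge functions. They act in the same way on classical densities and on Wigner functions, by $p\mapsto p+Sx$ with $S$ symmetric, and we adopt this action. Put $w_g(x,y)=E(M_g(x,y)\rho(x,y))$. The characteristic function of momentum in the gauge $(g,S)$ is

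$$\varphi_{g,S}(y)=\int e^{iy\cdot Sx}\,w_g(x,y)\,dx. \tag{4}$$

We call $\rho$ a **state** if (4) is the characteristic function of a probability measure for every $S$ and every $g$ that equals 1 outside a compact set. Lemma 1 shows that the integral converges. The requirement has a direct physical meaning, since the same transformations are produced by short pulses of the time component of the gauge potential.

Charge is measured by momentum transfer. Let $\xi_a$ be an orthonormal basis of the Lie algebra $\mathfrak g$ for an invariant inner product, and let $g_a(x)=\exp(x_1\xi_a)$. Classically, $g_a$ shifts $p_1$ by the $a$-th component of the charge. By Lemma 1, $M_{g_a}(0,te_1)=e^{itQ_a}$ for a matrix $Q_a$. The particle has **definite charge** $q$ if

$$E\sum_aQ_a^2=q^2E. \tag{5}$$

Two examples show that the hypotheses on $G$ and $N$ are needed.

- Replace $G$ by U(1), take $N=1$, and for $g=e^{i\chi}$ put $M_g=\exp(iq\,y\cdot\nabla\chi(x))$. This is the classical 5-dimensional particle with fifth momentum $q$. It satisfies A–C and (5), and every probability density is a state. Thus $\Delta x_i\Delta p_i$ can be arbitrarily small.
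- For non-abelian $G$, retain all functions of Wong's classical charge, so that $N=\infty$. Gauge transformations are then point transformations of position, momentum and charge. Again every probability density is a state.

We now determine the form of (3).

**Lemma 1.** *There is a continuous representation $R$ of $C^\infty(\mathbb R,G)$ on $V$ such that*

$$M_g(x,y)=R\big(s\mapsto g(x+sy)\big). \tag{6}$$

*It factors through the group $J$ of $k$-jets at finitely many distinct points $s_1,\dots,s_r$, for some $k$.*

*Proof.* Apply B with $A=\mathrm{diag}(1,\epsilon,\dots,\epsilon)$ and let $\epsilon\to0$. By continuity, $M_g(0,e_1)$ depends only on the restriction of $g$ to the first axis. This defines $R$. Applying B with $b=x$ and $Ae_1=y$ gives (6) for $y\ne0$, and continuity gives it for $y=0$.

For $\xi\in\mathfrak g\otimes C^\infty(\mathbb R)$, define $dR(\xi)$ by $R(\exp t\xi)=\exp(t\,dR(\xi))$. The Trotter and commutator formulas converge in $C^\infty$ on compact sets, so $dR$ is a Lie algebra homomorphism. The simple factors $\mathfrak g_l$ of $\mathfrak g$ are absolutely simple. Hence the kernel of $dR$ has the form $\bigoplus_l\mathfrak g_l\otimes I_l$, where the $I_l$ are ideals of finite codimension in $C^\infty(\mathbb R)$.

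The intersection of the $I_l$ also has finite codimension, so it contains a nonzero polynomial. It therefore contains every function vanishing to sufficiently high order at the real roots $s_1,\dots,s_r$ of that polynomial. Thus $dR$ factors through the Lie algebra of $J$. Since $J$ is simply connected, $dR$ integrates to a representation of $J$, which agrees with $R$ on exponentials. On any compact interval, a smooth curve in $G$ is a finite product of exponentials. The two representations therefore agree everywhere, by continuity. ∎

We also write $R$ for the representation of $J$. The constant jets form a subgroup $G^r$ of $J$. Let $\delta_\lambda$ rescale the parameter about each $s_i$ by $\lambda$. Every $j\in J$ has the form $\gamma\exp(\sum_{l=1}^ks^l\eta_l)$, with $\gamma\in G^r$, $\eta_l\in\mathfrak g^r$, and $s$ the local parameter.

The jets of positive order form the radical of the Lie algebra of $J$, and this Lie algebra equals its own commutator algebra. They therefore act by nilpotent matrices [N. Bourbaki, *Lie Groups and Lie Algebras*, I, §5.3]. Consequently

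$$R(\delta_\lambda j)=\sum_{l=0}^{L}\lambda^lR_l(j),\qquad R_0(j)=R(\gamma), \tag{7}$$

with $R_l$ continuous and $L$ independent of $j$. The terms with $l\ge1$ contain derivatives of $g$, as the classical momentum shift does. They cannot contribute in a state.

**Lemma 2.** *Let $\rho$ be a state. For every $y$ and almost every $x$, the vector $\rho(x,y)$ lies in*

$$V'=\{v\in V:\ ER(j)v=ER_0(j)v\ \text{ for all } j\in J\}.$$

*Proof.* By continuity it suffices to treat $y\ne0$. Every vector $\eta$ then equals $Sy$ for some symmetric $S$. Since $|\varphi_{g,S}|\le1$, Fourier inversion gives, for each $b\in C_c^\infty$,

$$\Big|\int b(x)e^{i\eta\cdot x}w_g(x,y)\,dx\Big|\le C_b,$$

with $C_b$ independent of $g$ and $\eta$.

Let $b$ be supported in a ball $B$ so small that the balls $B+s_iy$ have disjoint closures. Fix $j\in J$. Choose $2\pi$-periodic curves $\Gamma_1,\dots,\Gamma_r$ in $G$ whose jets at 0 constitute $j$, and let $j(\theta)$ denote their jets at $\theta$. Choose $\zeta$ with $\zeta\cdot y=1$. Since $G$ is connected, there is a compactly supported $g$ with

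$$g(x')=\Gamma_i\big(\lambda\zeta\cdot(x'-s_iy)\big)\quad\text{on }B+s_iy.$$

For $x\in B$, equations (6) and (7) give

$$w_g(x,y)=\sum_l\lambda^l\,ER_l\big(j(\lambda\zeta\cdot x)\big)\rho(x,y).$$

We use descending induction on $l\ge1$. Suppose that the higher coefficients vanish almost everywhere, for all jets. Take $\eta=-n\lambda\zeta$ with $n$ an integer, divide the bound by $\lambda^l$, and let $\lambda\to\infty$. By the Riemann-Lebesgue lemma, the $n$-th Fourier coefficient of

$$\theta\mapsto\int b(x)\,ER_l(j(\theta))\rho(x,y)\,dx$$

is zero. This continuous function therefore vanishes, in particular at $\theta=0$. Since $B$ and $b$ are arbitrary, $ER_l(j)\rho(x,y)=0$ almost everywhere. The functionals $ER_l(j)$ span a finite-dimensional space, so one exceptional null set serves for all $j$. ∎

The space $V'$ is invariant under $G^r$. Decompose it into irreducible summands $V_\alpha$, with corresponding components $\rho_\alpha$ and $E_\alpha$, and discard those with $E_\alpha=0$. Each summand is a tensor product of unitary irreducible representations attached to the points $s_i$. Call the nontrivial factors its **legs**, and write them as $\pi_{\alpha i}$, at positions $s_{\alpha1}>s_{\alpha2}>\cdots$. Then

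$$w_g(x,y)=\sum_\alpha E_\alpha\Big[\bigotimes_i\pi_{\alpha i}\big(g(x+s_{\alpha i}y)\big)\,\rho_\alpha(x,y)\Big]. \tag{8}$$

By C, each $E_\alpha$ is invariant under constant gauge transformations. By Schur's lemma, no summand has exactly one leg, and the legs of a two-leg summand are $\pi$ and $\bar\pi$. We identify a two-leg summand with $\mathrm{End}(H_\pi)$, where $H_\pi$ is the space of $\pi$. The action is then $v\mapsto\pi(\gamma_1)v\,\pi(\gamma_2)^\dagger$, and we may normalize so that $E_\alpha$ is the trace. The distance $s_{\alpha1}-s_{\alpha2}$ between its legs will turn out to be Planck's constant.

## 3. The Heisenberg Relations

Fix a state $\rho$. We use Bochner's theorem, and the fact that a continuous distributional limit of positive definite functions is positive definite.

Call a bounded continuous function $f(x,\gamma)$ on $\mathbb R^d\times G$ a **filter** if its Haar mean over $\gamma$ is zero. Write $\pi[f](x)=\int f(x,\gamma)\pi(\gamma)\,d\gamma$. For finitely many inequivalent nontrivial $\pi$, the matrices $\pi[f]$ can be prescribed to be any bounded continuous functions $F_\pi$. Indeed, by Schur orthogonality one may take

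$$f(x,\gamma)=\sum_\pi(\dim\pi)\,\mathrm{tr}\big(F_\pi(x)\pi(\gamma)^\dagger\big).$$

**Lemma 3.** *If $h$ is a real filter with $|h|\le1$, then for every $S$ the function*

$$\Phi_h(y)=\sum_\alpha\int e^{iy\cdot Sx}E_\alpha\Big[\bigotimes_i\pi_{\alpha i}[h](x+s_{\alpha i}y)\,\rho_\alpha(x,y)\Big]dx \tag{9}$$

*is positive definite.*

*Proof.* Divide $\mathbb R^d$ into cubes of side $\epsilon$. For each cube within distance $1/\epsilon$ of the origin, draw $\gamma\in G$ independently with density $1+h(c,\cdot)$, where $c$ is the centre of the cube. On that cube put $g=\exp(\beta\log\gamma)$. Here $\log$ is a Borel right inverse of $\exp$, and $\beta$ is a smooth cutoff supported inside the cube and equal to 1 on the concentric cube of side $(1-\epsilon)\epsilon$. Elsewhere put $g=1$. The average of $\varphi_{g,S}$ is positive definite and bounded by 1.

Fix $y\neq0$ and let $x$ range over a bounded set. For small $\epsilon$, the points $x+s_iy$ lie in different cubes. Except for a set of $x$ whose measure tends to zero, they lie where $\beta=1$. By independence, the average of each tensor product in (8) factors. The matrices in (8) are unitary and $\rho(\cdot,y)$ is integrable, so the average of $\varphi_{g,S}(y)$ tends to $\Phi_h(y)$. Since $\Phi_h$ is continuous, it is positive definite. ∎

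The terms of (9) can be separated by their frequencies. For filters $f_1,\dots,f_n$, real numbers $\kappa_1,\dots,\kappa_n$, and small $t>0$, put

$$h=t\sum_{j=1}^n\big(f_je^{i\lambda\kappa_jx_1}+\bar f_je^{-i\lambda\kappa_jx_1}\big).$$

A term in the expansion of (9) is specified by a summand $\alpha$ with $m$ legs, together with an index $j(i)$ and a sign $\varepsilon_i$ for each leg. It has the form

$$t^m e^{i\lambda Py_1}\int e^{i\lambda\Omega x_1}T(x,y)\,dx,\qquad \Omega=\sum_i\varepsilon_i\kappa_{j(i)},\qquad P=\sum_i\varepsilon_is_{\alpha i}\kappa_{j(i)}, \tag{10}$$

with $T$ independent of $t$ and $\lambda$. Call $\int T\,dx$ its amplitude.

Fix a real number $P_0$, multiply (9) by $e^{-i\lambda P_0y_1}$, and let $\lambda\to\infty$. By the Riemann-Lebesgue lemma, only the terms with $\Omega=0$ and $P=P_0$ survive in the distributional limit. Dividing by $t^m$ and letting $t\to0$ then gives the following rule.

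**Selection rule.** *If no surviving term has fewer than $m$ legs, then the sum of the amplitudes of the surviving terms with $m$ legs is positive definite.*

**Lemma 4.** *The summands with three or more legs contribute zero to $w_g$, for every $g$.*

*Proof.* Let $\sigma_1>\dots>\sigma_n$, with $n\ge3$, be the leg positions of some summand. Let $\mathcal C$ be the class of summands whose leg positions are a translate of these. Choose $\kappa$ with $\sum\kappa_j=0$, and put $P_0=\sum\sigma_j\kappa_j$. For a term (10), define

$$a_j=\sum_{i:\,j(i)=j}\varepsilon_i,\qquad D_j=\sum_{i:\,j(i)=j}\varepsilon_is_{\alpha i}.$$

There are finitely many possible vectors $a$ and $D$. For generic $\kappa$ in the hyperplane $\sum\kappa_j=0$, a term therefore survives exactly when both $a$ and $D-\sigma$ are multiples of $(1,\dots,1)$. There are two cases.

- If $a=0$, then at least $n-1$ of the $D_j$ are nonzero, because the $\sigma_j$ are distinct. Each of these requires at least two legs. Hence $m\ge2n-2>n$.
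- If $a\ne0$, then $m\ge n$. Equality requires that each index be used once, all with the same sign.

Let $X$ and $Y$ be the sums of the surviving $n$-leg amplitudes with all signs positive and all signs negative, respectively. Replace $f_1$ by $e^{i\theta}f_1$. The selection rule shows that $e^{i\theta}X+e^{-i\theta}Y$ is positive definite for every $\theta$. Adding $\pi$ to $\theta$ changes its sign, so it vanishes for every $\theta$. Hence $X=0$.

The sum $X$ runs over exactly the summands in $\mathcal C$, with $f_i$ on the $i$-th leg. Choose the filters so that $\pi[f_i]=\pi\circ g$ for every $\pi$ that occurs as a leg. Then $X(y)$ is the integral over $x$ of $e^{iy\cdot Sx}$ times the contribution of $\mathcal C$ to (8). Since $S$ is arbitrary, this contribution is zero for $y\ne0$. By continuity it is zero for $y=0$ as well. ∎

It remains to treat the two-leg summands. Fix a nontrivial $\pi$ and a number $\hbar>0$. Let $\rho^\tau$ be the sum of the components $\rho_\alpha$ that have $\pi$ at position $\tau+\hbar/2$ and $\bar\pi$ at position $\tau-\hbar/2$.

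**Lemma 5.** *If $\tau\ne0$, then $\rho^\tau=0$. Moreover,*

$$K(a,b)=\rho^0\Big(\frac{a+b}2,\frac{a-b}{\hbar}\Big)$$

*is the kernel of a positive trace-class operator on $L^2(\mathbb R^d;H_\pi)$.*

*Proof.* Apply the selection rule with $n=1$, $\kappa_1=1$ and $P_0=\hbar$. No term with fewer than two legs survives. The surviving two-leg terms have legs a distance $\hbar$ apart, with $f_1$ on the first and $\bar f_1$ on the second. Choose

$$\pi[f_1](a)=e^{-ia\cdot Sa/2\hbar}F(a),$$

with $F$ bounded and continuous, and let $f_1$ give zero in the other irreducible representations. After the substitution $z=x+\tau y$, the rule says that

$$\sum_\tau e^{-i\tau\,y\cdot Sy}\psi_\tau(y) \tag{11}$$

is positive definite, where

$$\psi_\tau(y)=\int\mathrm{tr}\Big[F\big(z+\tfrac{\hbar y}2\big)\,\rho^\tau(z-\tau y,y)\,F\big(z-\tfrac{\hbar y}2\big)^\dagger\Big]dz$$

does not depend on $S$.

Take $S$ to be $\lambda$ times the identity. Then (11) is the Fourier transform of a positive measure whose mass is independent of $\lambda$. Fix $\tau\ne0$ and $b\in C_c^\infty$, and integrate (11) against $e^{i\lambda\tau|y|^2}b(y)$. By the Fresnel integral, the Fourier transform of this test function is uniformly $O(\lambda^{-d/2})$. The integral therefore tends to zero as $\lambda\to\infty$. It also tends to $\int\psi_\tau b\,dy$, because the other terms oscillate. Thus $\psi_\tau=0$ for every $F$, and polarization in $F$ gives $\rho^\tau=0$.

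It follows that $\psi_0$ is positive definite. Take $F(a)=u\,v(a)^\dagger$, with $u$ a unit vector and $v\in C_c(\mathbb R^d;H_\pi)$. Then $\psi_0$ has compact support, and $\int\psi_0\,dy\ge0$ becomes

$$\iint v(a)^\dagger K(a,b)\,v(b)\,da\,db\ge0.$$

Mollify $K$ in both variables with an even approximate identity $\eta_\epsilon$. The result $K_\epsilon$ is a continuous positive kernel, and

$$\int\mathrm{tr}\,K_\epsilon(z,z)\,dz=\iint(\eta_\epsilon*\eta_\epsilon)(a-b)\,\mathrm{tr}\,K(a,b)\,da\,db\ \longrightarrow\ \mu:=\int\mathrm{tr}\,\rho^0(x,0)\,dx.$$

By Mercer's theorem, the left side is the trace of the positive operator $K_\epsilon$. Hence, for any finite orthonormal set $v_1,\dots,v_m$ in $C_c$,

$$\sum_j\langle v_j,Kv_j\rangle=\lim_{\epsilon\to0}\sum_j\langle v_j,K_\epsilon v_j\rangle\le\mu.$$

So $K$ defines a bounded positive operator of finite trace. ∎

We can now collect the results.

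**Theorem 1.** *Assume A–C, and let $\rho$ be a state. There are finitely many nontrivial irreducible representations $\pi_\nu$ with $\sum_\nu(\dim\pi_\nu)^2\le N$, constants $\hbar_\nu>0$, positive trace-class operators $\omega_\nu$ on $L^2(\mathbb R^d;H_{\pi_\nu})$, and a scalar function $\rho_0$ such that, for every $g$,*

$$w_g(x,y)=\rho_0(x,y)+\sum_\nu\mathrm{tr}\Big[\pi_\nu\big(g(x_\nu^+)\big)\,\omega_\nu(x_\nu^+,x_\nu^-)\,\pi_\nu\big(g(x_\nu^-)\big)^\dagger\Big], \tag{12}$$

*where $x_\nu^\pm=x\pm\hbar_\nu y/2$. The neutral part $\rho_0$ has nonnegative position and momentum marginals, of mass $1-\sum_\nu\mathrm{Tr}\,\omega_\nu$.*

In other words, the visible phase-space function is, in every gauge, a fixed neutral part plus the Wigner functions of the operators $\pi_\nu(g)\,\omega_\nu\,\pi_\nu(g)^\dagger$.

*Proof.* Let $\rho_0$ be the contribution of the summands without legs. Equation (12) follows from (8) and Lemmas 4 and 5. Distinct pairs $(\pi_\nu,\hbar_\nu)$ occupy distinct summands of $V'$, which gives the dimension bound.

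Lemma 3 with $h=0$ shows that $\int e^{iy\cdot Sx}\rho_0(x,y)\,dx$ is positive definite. The case $S=0$ gives a nonnegative momentum marginal. Next take $S$ to be $\lambda$ times the identity, replace $y$ by $y/\lambda$, and let $\lambda\to\infty$. This shows that the Fourier transform of $\rho_0(\cdot,0)$ is positive definite, so the position marginal is nonnegative. The mass follows from $\varphi_{1,0}(0)=1$. ∎

For an irreducible $\pi$, define the Casimir value by $-\sum_ad\pi(\xi_a)^2=C(\pi)\,1$. Let $C_N$ be the largest $C(\pi)$ among nontrivial $\pi$ with $(\dim\pi)^2\le N$.

**Theorem 2.** *Assume A–C. In every state with finite variances,*

$$\Delta x_i\,\Delta p_i\ \ge\ \frac12\sum_\nu\hbar_\nu\,\mathrm{Tr}\,\omega_\nu. \tag{13}$$

*If the particle has definite charge $q>0$, then $\rho_0=0$ and $\hbar_\nu=q/\sqrt{C(\pi_\nu)}$, so that (1) holds. The constant in (1) is attained for every $G$, $q$ and $N$ for which $C_N$ is defined. If $C_N$ is not defined, there are no states of definite charge $q>0$.*

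*Proof.* The $\nu$-th term of (12), with $g=1$, has position density $\mathrm{tr}\,\omega_\nu(x,x)$. Its momentum characteristic function is $\mathrm{Tr}(\omega_\nu e^{iy\cdot\hat p})$, where $\hat p=-i\hbar_\nu\nabla$. After normalization it therefore satisfies Kennard's inequality $\Delta x_i\Delta p_i\ge\hbar_\nu/2$.

By Theorem 1, the position and momentum distributions of $\rho$ are mixtures of these and of the neutral marginals, with the same weights. The variance of a mixture is at least the weighted mean of the variances. The Cauchy-Schwarz inequality now gives (13).

Assume (5). On a summand without legs, $Ee^{itQ_a}v$ is independent of $t$. Then (5) forces $E_\alpha=0$, so $\rho_0=0$. On a two-leg summand,

$$Ee^{itQ_a}v=\mathrm{tr}\big[\pi(\exp\hbar t\xi_a)\,v\big]. \tag{14}$$

Differentiating twice and summing over $a$ gives $q^2=\hbar^2C(\pi)$. Since the traces $\mathrm{Tr}\,\omega_\nu$ now sum to 1, at least one $\pi_\nu$ exists, and (13) implies (1).

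For sharpness, choose $\pi$ attaining $C_N$ and put $\hbar=q/\sqrt{C_N}$. Let $V=\mathrm{End}(H_\pi)\oplus\mathbb C^{N-(\dim\pi)^2}$. On the second summand, let the action be trivial and let $E=0$. On the first, let $E$ be the trace and put

$$M_g(x,y)\,v=\pi\big(g(x+\tfrac{\hbar y}2)\big)\,v\,\pi\big(g(x-\tfrac{\hbar y}2)\big)^\dagger.$$

Then A–C and (5) hold. Every density operator $\omega$ gives a state $\rho(x,y)=\omega(x+\hbar y/2,\,x-\hbar y/2)$, because each gauge transformation acts on $\omega$ by unitary conjugation. A real Gaussian wave function with a fixed colour gives equality in (1). ∎

Equation (14) also shows that charge is quantized: the momentum transfers produced by $g_a$ are $\hbar$ times the weights of $\pi$ along $\xi_a$.

For SU(2), with the usual normalization, spin $j$ has $C=j(j+1)$ and dimension $2j+1$. Suppose that the description has as many components as there are spherical harmonics of degree at most $\ell$ on the sphere of charges, so that $N=(\ell+1)^2$. The sharp relation is then

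$$\Delta x_i\,\Delta p_i\ \ge\ \frac{q}{\sqrt{\ell(\ell+2)}}. \tag{15}$$

For $\ell=1$ the charge is $q=\sqrt3\,\hbar/2$, and (15) reads $\Delta x_i\Delta p_i\ge\hbar/2$. At fixed $q$, the bound tends to zero as $\ell\to\infty$, in agreement with the existence of Wong's classical particle.

## Conclusion

The claim that gauge invariance requires the Heisenberg relations fails for the 5-dimensional theory, but holds in the following form for every compact semisimple gauge group. If the hidden dimensions are described by finitely many components, if gauge transformations act as in A–C, and if momentum probabilities are nonnegative in every gauge, then the charged part of every ensemble is quantum mechanical. Density operators, their transformation law, a nonzero quantum of action and quantized charge all follow, together with the sharp relation (1).

The theorems are kinematical. They concern a spinless particle in flat space, and make no use of the Einstein equations. They determine $\hbar$ from the charge and the representation, but they do not predict its numerical value or require different representations to share one value. Within this setting, a particle of definite nonzero non-abelian charge can escape an uncertainty principle only by carrying infinitely many internal components.
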